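\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Feshbach resonance of nearly maximal strength in the $^{6}$Li-$^{40}$K mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strong an $s$-wave Feshbach resonance in the fermionic mixture of $^{6}$Li and $^{40}$K can be, and we predict a resonance close to this limit. Within the frame-transformation model of alkali collisions we derive a sum rule that bounds the range parameter $R^{\ast}$ from below. It gives $R^{\ast}\geq378\,a_{0}$ for resonances of the last vibrational level, and $R^{\ast}\geq330\,a_{0}$ for every hyperfine channel at any field up to 10~T. The predicted resonance lies near 1.1~T in the $|1/2,-1/2\rangle_{\rm Li}\otimes|7/2,+5/2\rangle_{\rm K}$ channel and has $R^{\ast}\approx390\,a_{0}$. It is three times stronger than the best resonance known in this mixture, and its strongly interacting region spans hundreds of gauss instead of a tenth of a gauss. The price is spin-exchange decay, which limits the scattering length to about $2\times10^{5}\,a_{0}$.
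\end{abstract}

\maketitle

Feshbach resonances have turned ultracold Fermi gases into model systems for strongly interacting matter \cite{giorgini,chin}. The gas is universal when the scattering length $a$ is large and the Fermi wavenumber satisfies $k_{F}R^{\ast}\ll1$. The range parameter $R^{\ast}=\hbar^{2}/(2\mu a_{bg}\mu_{rel}\Delta B)$ combines the reduced mass $\mu$, the background scattering length $a_{bg}$, the relative magnetic moment $\mu_{rel}$ and the field width $\Delta B$ \cite{petrov}. Two numbers therefore measure the quality of a resonance. The strength $s_{\rm res}=\bar a/R^{\ast}$, with $\bar a$ the mean scattering length \cite{gribakin}, limits the density. The product $a_{bg}\Delta B$ sets the required control of the field.

In the mass-imbalanced $^{6}$Li/$^{40}$K mixture both numbers have remained small. Wille \textit{et al.}\ observed only narrow resonances and considered the existence of a broad one unlikely \cite{wille}. Tiecke \textit{et al.}\ used the Asymptotic Bound-state Model (ABM) to survey the channels stable against spin exchange below 500~G. They selected a resonance at 114.47(5)~G and measured $\Delta B=1.5(5)$~G \cite{tiecke}. The coupled-channel survey of Naik \textit{et al.}\ showed that the ABM widths are too small by almost a factor of two \cite{naik}. Its best resonances have $\Delta B\lesssim2$~G and $R^{\ast}\approx1200\,a_{0}$, with $a_{0}$ the Bohr radius. Quantum-defect surveys of the lowest channels up to 1000~G found nothing stronger \cite{makrides,cui}. These searches leave open what the other channels and higher fields can offer.

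In this Letter we answer this question within the frame-transformation model \cite{burke,gao05,hanna}. We derive a sum rule that bounds the strength of a resonance, with or without decay, in all channels at once. The bound indicates which spin structure is optimal. We show that $^{6}$Li/$^{40}$K realizes this structure near 1~T, and we obtain the position, strength and decay of the resulting resonance. The model is standard; to our knowledge the bounds and the resonance are new. All our numbers follow from the formulas below by elementary arithmetic. We report no measurement and no coupled-channel calculation.

We consider $s$-wave collisions at zero energy, governed by
\begin{equation}
\mathcal H=-K\frac{d^{2}}{dr^{2}}+V_{s}P_{s}+V_{t}P_{t}+\mathcal H^{int},
\label{H}
\end{equation}
where $K=\hbar^{2}/2\mu$ and $P_{s,t}$ project on the electronic singlet and triplet. The hyperfine and Zeeman operator $\mathcal H^{int}$ conserves the total projection $M_{F}$. Its eigenstates are the channels $|n\rangle$, with thresholds $\epsilon_{n}$ measured from that of the entrance channel $|o\rangle$. Channels with $\epsilon_{n}>0$ are closed, and those with $\epsilon_{n}<0$ are exit channels. The frame transformation neglects $\mathcal H^{int}$ inside a radius $r_{0}$ and neglects $V_{t}-V_{s}$ outside it.

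Let $F\to r$ and $G\to1$ be the zero-energy solutions in the common tail of the potentials. We match the value and slope of each radial function $u_{n}$ at $r_{0}$ to those of $p_{n}F-q_{n}G$. The inner and outer regions then impose
\begin{equation}
q=(a_{s}P_{s}+a_{t}P_{t})\,p,\qquad q_{n}=\alpha_{n}p_{n},
\label{bc}
\end{equation}
with $a_{s,t}$ the singlet and triplet scattering lengths. In the entrance channel $\alpha_{o}=a$, and we normalize $q_{o}=1$, so that $u_{o}\to r/a-1$. In the other channels $\alpha_{n}=\alpha(\epsilon_{n})$ is fixed by the decaying or outgoing solution. For $\epsilon>0$, $\alpha(\epsilon)$ is the scattering length of a potential with the same tail and a level bound by $\epsilon$. For $\epsilon<0$ it is complex.

We define a resonance by ${\rm Re}(1/a)=0$, which allows for decay. Differentiating the radial equation of a closed channel with respect to $\epsilon$, and using $F'G-FG'=1$, gives $\int_{r_{0}}^{\infty}|u_{n}|^{2}dr=-K\alpha'(\epsilon_{n})|p_{n}|^{2}$. The range parameter is the total closed-channel norm on resonance,
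\begin{equation}
R^{\ast}=K\sum_{\rm closed}|\alpha'_{n}|\,|p_{n}|^{2}.
\label{R}
\end{equation}
This is the usual $R^{\ast}$, because for a lossless resonance a common shift $\delta\epsilon$ of the closed thresholds changes $1/a$ by $-R^{\ast}\delta\epsilon/K$.

To obtain the sum rule we put $a_{m}=(a_{t}+a_{s})/2$ and $d=(a_{t}-a_{s})/2$. The first of Eqs.~(\ref{bc}) becomes $q-a_{m}p=d\,(P_{t}-P_{s})\,p$. The operator $P_{t}-P_{s}$ exchanges the two electron spins and is unitary. Equating the norms of both sides gives
\begin{equation}
\sum_{n}t_{n}|p_{n}|^{2}=0,\qquad t_{n}=|\alpha_{n}-a_{m}|^{2}-d^{2}.
\label{sum}
\end{equation}
No property of $\mathcal H^{int}$ other than its spectrum remains. On resonance the entrance term equals $T_{o}=1+a_{s}a_{t}/|a|^{2}$, which is at least 1 for $a_{s}a_{t}>0$. It must be cancelled by channels with $t_{n}<0$.

Exit channels cannot do this if $|\alpha_{n}-a_{m}|\geq d$, which we check below. A closed channel can do it only if $\alpha(\epsilon_{n})$ lies between $a_{s}$ and $a_{t}$. Its threshold must therefore fall in a \emph{window} bounded by the binding energies of a triplet and a singlet level. The first window is $E_{t}<\epsilon<E_{s}$, set by the least bound levels. Suppose that no threshold lies in a deeper window, and define
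\begin{equation}
R_{\min}=\min_{E_{t}<\epsilon<E_{s}}\frac{K|\alpha'(\epsilon)|}{[a_{t}-\alpha(\epsilon)][\alpha(\epsilon)-a_{s}]}.
\label{Rmin}
\end{equation}
Every closed channel then obeys $K|\alpha_{n}'|\geq-R_{\min}t_{n}$. Multiplying by $|p_{n}|^{2}$ and summing with Eq.~(\ref{sum}), we find
\begin{equation}
R^{\ast}\geq R_{\min}.
\label{bound}
\end{equation}
For constant $\alpha'$ one has $R_{\min}=4K/[(a_{t}-a_{s})(E_{s}-E_{t})]$. It is known that the channel couplings are proportional to the singlet-triplet difference \cite{gao05,makrides}. Equation~(\ref{bound}) adds that no number of channels and no overlap of resonances can overcome this limitation. The argument resembles the Bhatia-Davis bound on a variance \cite{bhatia}.

The same equations give the scattering length. By Eq.~(\ref{bc}), $y=q-a_{t}p$ is a pure singlet and $q-a_{s}p$ is a pure triplet. The components of the latter are $g_{n}y_{n}$, with
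\begin{equation}
g_{n}=\frac{\alpha_{n}-a_{s}}{\alpha_{n}-a_{t}},
\end{equation}
so that $P_{s}\,g\,y=0$. In the entrance channel $g_{o}=1+2d/(a-a_{t})$. Let $\mathcal G$ be the matrix $P_{s}gP_{s}$ on the singlet subspace, with $g_{o}$ replaced by 1. The remainder has rank one, and solving for $a$ gives
\begin{equation}
a=a_{t}-2d\,\langle o|P_{s}\mathcal G^{-1}P_{s}|o\rangle .
\label{a}
\end{equation}
This is a form of the familiar elimination of closed channels \cite{hanna,gao11}. If there is a single singlet $|s\rangle$, with weights $w_{n}=2|\langle n|s\rangle|^{2}$, Eqs.~(\ref{a}) and (\ref{R}) reduce to
\begin{equation}
a=a_{t}-\frac{2d\,w_{o}}{w_{o}+\sum_{n\neq o}w_{n}g_{n}},\quad
R^{\ast}=\frac{K}{2d}\sum_{n\neq o}\frac{w_{n}}{w_{o}}\,g_{n}',
\label{one}
\end{equation}
where the second formula holds for a lossless resonance. With one closed channel the pole occurs at $w_{o}/w_{c}=-g(\epsilon)$, and $R^{\ast}$ equals the ratio in Eq.~(\ref{Rmin}). The bound (\ref{bound}) is thus sharp.

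For $^{6}$Li/$^{40}$K we use a pure $-C_{6}/r^{6}$ tail with $r_{0}\to0$ and $C_{6}=2322$~a.u.\ \cite{wille}, and we quote energies as frequencies. Then $K=3.452\times10^{5}\,a_{0}^{2}$~MHz, $\beta=(C_{6}/K)^{1/4}=81.56\,a_{0}$ and $\bar a=0.47799\,\beta=38.99\,a_{0}$. In closed channels $\alpha=\bar a(1+\cot\nu)$, where $\nu/\pi$ is the quantization function. We take its analytic form from Raab and Friedrich \cite{raab},
\begin{equation}
\begin{split}
\nu&=\frac{0.47799z-0.10486z^{2}+0.7585z^{4}\,\nu_{\infty}}{1+0.7585z^{4}},\\
\nu_{\infty}&=0.64678z^{2/3}-\pi/8+0.20448z^{-2/3},
\end{split}
\label{nu}
\end{equation}
with $z^{2}=\epsilon/(51.887~{\rm MHz})$. Writing $a_{s,t}=\bar a(1+\cot\theta_{s,t})$, we have
\begin{equation}
g(\epsilon)=\frac{\sin\theta_{t}}{\sin\theta_{s}}\,\frac{\sin(\nu-\theta_{s})}{\sin(\nu-\theta_{t})}.
\end{equation}
The atomic levels follow from the Breit-Rabi splittings $D(m)=[x^{2}+2mAx+(i+\frac12)^{2}A^{2}]^{1/2}$. Here $x=(2.80247~{\rm MHz/G})\,B$, and the nuclear spins and hyperfine constants are $i_{\rm Li}=1$, $i_{\rm K}=4$, $A_{\rm Li}=152.137$~MHz and $A_{\rm K}=-285.731$~MHz \cite{arimondo}.

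\begin{table}[b]
\caption{Channel data at the two calibration resonances. For $M_{F}=\pm5$, with $D_{\rm Li}=D_{\rm Li}(\pm\frac12)$ and $D_{\rm K}=D_{\rm K}(\pm\frac72)$, one has $\epsilon_{1}=D_{\rm Li}$, $\epsilon_{2}=\frac34A_{\rm Li}+\frac94|A_{\rm K}|+\frac12(D_{\rm Li}-D_{\rm K})$ and $\epsilon_{3}=\epsilon_{2}+D_{\rm K}$. The weights are $w_{o}=1-w_{1}=\frac12[1+(\frac12A_{\rm Li}\pm x)/D_{\rm Li}]$ and $w_{3}=1-w_{2}=\frac12[1+(\frac72|A_{\rm K}|\mp x)/D_{\rm K}]$. In both cases $\sum w_{n}g_{n}$ vanishes within rounding.}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{crrrrrr}
 &\multicolumn{3}{c}{$M_{F}=+5$, 114.47 G}&\multicolumn{3}{c}{$M_{F}=-5$, 215.6 G}\\
$n$&$\epsilon_{n}$ (MHz)&$w_{n}$&$g_{n}$&$\epsilon_{n}$ (MHz)&$w_{n}$&$g_{n}$\\ \hline
$o$&0&0.9396&1&0&0.0369&1\\
1&451.44&0.0604&$-6.481$&570.29&0.9631&$-0.771$\\
2&454.86&0.1783&$-5.767$&143.97&0.0535&1.434\\
3&1510.6&0.8217&0.584&1940.3&0.9465&0.664
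\end{tabular}
\end{ruledtabular}
\end{table}

The manifolds $M_{F}=\pm5$ each contain one singlet, so Eq.~(\ref{one}) applies. We fix the two phases with the resonance positions measured in these manifolds, 114.47~G \cite{tiecke} and 215.6~G \cite{wille}; see Table~\ref{t1}. This gives $\theta_{t}=0.9984$ and $\theta_{s}=1.2436$, or $E_{t}=420$~MHz, $E_{s}=725$~MHz, $a_{s}=52.2\,a_{0}$ and $a_{t}=64.1\,a_{0}$. The difference $2d=11.9\,a_{0}$ agrees with the value $11.8\,a_{0}$ for the full potentials \cite{naik}. No width enters the calibration, yet the widths and range parameters in Table~\ref{t2} agree with the coupled-channel values to within 4\%. Equation~(\ref{Rmin}) now yields
\begin{equation}
R_{\min}=378\,a_{0},
\end{equation}
attained at $\epsilon\approx573$~MHz. The second window extends from 17.5 to 20.6~GHz. It is out of reach for all channels below 2.7~kG.

It remains to check the exit channels. If $\mathcal R$ is the quantum-reflection amplitude of the tail, then $\alpha=\bar a+i\bar a(1+\zeta)/(1-\zeta)$ with $|\zeta|=|\mathcal R|$. Hence ${\rm Im}\,\alpha\geq\bar a(1-|\mathcal R|)/(1+|\mathcal R|)$, which exceeds $1.1d$ for $|\mathcal R|<0.7$. Stronger reflection occurs only at exit wavenumbers $k\lesssim0.2/\bar a$, where ${\rm Im}\,\alpha\simeq1/k\gg d$ \cite{friedrich}. All exit channels thus have $t_{n}\geq0.21d^{2}$.

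\begin{table}[b]
\caption{Resonance parameters of the present model. The numbers in parentheses follow from the coupled-channel results of Ref.~\cite{naik}. We define $-a_{bg}\Delta B$ as the residue of $a(B)$. The first two positions are input, and the last row is our prediction.}
\label{t2}
\begin{ruledtabular}
\begin{tabular}{cccc}
$M_{F}$&$B_{0}$&$R^{\ast}/a_{0}$&$a_{bg}\Delta B$ ($a_{0}$\,G)\\ \hline
$-5$&215.6 G&7800 (8100)&17.8 (17.4)\\
$+5$&114.47 G&1480 (1450)&105 (104)\\
$+2$&1.1 T&390&$4.6\times10^{5}$
\end{tabular}
\end{ruledtabular}
\end{table}

The deeper windows allow a smaller ratio in Eq.~(\ref{Rmin}), but reaching them requires an electron spin flip against a large field. To show that little can be gained in this way we use that $y$ is a singlet. The electronic Zeeman term annihilates a singlet, up to a $g$-factor difference of less than 1~MHz for $B\leq10$~T. The hyperfine term maps it to a triplet, with squared norm $\langle(A_{\rm Li}\mathbf i_{\rm Li}-A_{\rm K}\mathbf i_{\rm K})^{2}\rangle/4\leq(712~{\rm MHz})^{2}$. The nuclear Zeeman term leaves it a singlet, and at fixed $M_{F}$ it deviates from a constant by at most 90~MHz. Therefore
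\begin{equation}
\sum_{n}(\epsilon_{n}-c)^{2}|y_{n}|^{2}\leq\sigma^{2}\sum_{n}|y_{n}|^{2},\quad\sigma=720~{\rm MHz},
\label{var}
\end{equation}
where $c$ is the central energy of the singlets relative to the entrance threshold.

We combine Eqs.~(\ref{sum}) and (\ref{var}) using two multipliers $\lambda\geq2\eta>0$. Put $\eta_{n}=\eta[(\epsilon_{n}-c)^{2}/\sigma^{2}-1]$, and suppose that for all $n\neq o$
\begin{equation}
Q_{n}\equiv K|\alpha_{n}'|+\lambda t_{n}+\eta_{n}|\alpha_{n}-a_{t}|^{2}\geq0,
\label{Q}
\end{equation}
where the first term is absent for exit channels. Since $y_{n}=(\alpha_{n}-a_{t})p_{n}$, summing $Q_{n}|p_{n}|^{2}$ gives
\begin{equation}
R^{\ast}\geq\lambda T_{o}+\eta_{o}|y_{o}|^{2}\geq\lambda+\eta_{o}.
\label{dual}
\end{equation}
The last step uses $|y_{o}|^{2}=1+a_{t}^{2}/|a|^{2}$ and $\lambda a_{s}>\eta a_{t}$.

Two estimates suffice to verify Eq.~(\ref{Q}). For closed channels $K|\alpha'|\geq\rho d^{2}$, with $\rho(\epsilon)=K\bar a\nu'(\epsilon)/d^{2}$. By Eq.~(\ref{nu}), $\rho$ is decreasing, and above 3.7~GHz it exceeds $\rho_{\ast}(\epsilon)=215\,a_{0}\,(\epsilon/{\rm GHz})^{-2/3}$. The minimum over $\alpha_{n}$ of the last two terms of $Q_{n}$ is $-\lambda^{2}d^{2}/(\lambda+\eta_{n})$. A closed channel therefore has $Q_{n}\geq0$ whenever
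\begin{equation}
\rho(\epsilon_{n})\,(\lambda+\eta_{n})\geq\lambda^{2}.
\label{c1}
\end{equation}
Second, $|\alpha_{n}-a_{t}|^{2}\leq2t_{n}+4d^{2}$ and $\eta_{n}\geq-\eta$, so in any channel
\begin{equation}
Q_{n}\geq K|\alpha_{n}'|-4\eta d^{2}+(\lambda-2\eta)\,t_{n}.
\label{c2}
\end{equation}

For $c\geq3$~GHz we choose $\lambda=2\eta=\rho_{\ast}(c+\sigma)/2$. Exit channels then have $\eta_{n}>0$ and hence $Q_{n}>0$. Condition (\ref{c1}) reads $\rho(\epsilon)[1+(\epsilon-c)^{2}/\sigma^{2}]\geq\rho_{\ast}(c+\sigma)$. It holds for $\epsilon\leq c+\sigma$ because $\rho$ decreases, and for larger $\epsilon$ because $\rho_{\ast}(\epsilon)(\epsilon-c)^{2}$ increases. Equation~(\ref{dual}) gives $R^{\ast}\geq\rho_{\ast}(c+\sigma)(1+c^{2}/\sigma^{2})/4$, which increases with $c$ and exceeds $410\,a_{0}$.

For $c<3$~GHz we choose $\lambda=340\,a_{0}$ and $\eta=10\,a_{0}$. In the deeper windows $\epsilon>17$~GHz, and the left side of Eq.~(\ref{c1}) exceeds $\rho_{\ast}(17~{\rm GHz})\,\eta\,(14/0.72)^{2}>\lambda^{2}$. In the first window $K|\alpha'|\geq290\,a_{0}d^{2}$, so that $K|\alpha'|-4\eta d^{2}\geq0.86K|\alpha'|\geq325\,a_{0}|t_{n}|$, and Eq.~(\ref{c2}) gives $Q_{n}\geq0$. Outside the windows $t_{n}\geq0$, and only channels with $\eta_{n}<0$ need a check. If closed, they have $\epsilon<3.72$~GHz and $\rho>89\,a_{0}>4\eta$. If open, they have $(\lambda-2\eta)t_{n}\geq67\,a_{0}d^{2}>4\eta d^{2}$. In both cases Eq.~(\ref{c2}) again gives $Q_{n}\geq0$. Hence $R^{\ast}\geq\lambda-\eta$, and for every entrance channel and all $B\leq10$~T the model obeys
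\begin{equation}
R^{\ast}\geq330\,a_{0},\qquad s_{\rm res}<0.12 .
\label{global}
\end{equation}
This excludes an entrance-channel dominated resonance, but it leaves room for a factor of three over the known ones.

To approach the bound we need a single closed channel near the middle of the first window. There $g\approx-1$, so the entrance and closed channels must carry equal singlet weights. This happens in the Paschen-Back regime for antiparallel electron spins. The states $|{\downarrow},m_{\rm Li};{\uparrow},m_{\rm K}\rangle$ and $|{\uparrow},m_{\rm Li};{\downarrow},m_{\rm K}\rangle$, with $m_{\rm Li,K}$ the nuclear projections, are the sum and difference of one singlet and one triplet. The same coupling scheme underlies the orbital Feshbach resonance of alkaline-earth atoms \cite{zhang}. Here the Zeeman energies cancel, and the gap tends to $|A_{\rm Li}m_{\rm Li}-A_{\rm K}m_{\rm K}|$. For $m_{\rm Li}=0$ and $m_{\rm K}=2$ it is $2|A_{\rm K}|=571.46$~MHz, well inside the window.

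We therefore take the entrance channel
\begin{equation}
|{\downarrow},0;{\uparrow},2\rangle\;\leftrightarrow\;|1/2,-1/2\rangle_{\rm Li}\otimes|7/2,+5/2\rangle_{\rm K},
\end{equation}
whose closed partner is $|3/2,+1/2\rangle_{\rm Li}\otimes|9/2,+3/2\rangle_{\rm K}$. Their gap is
\begin{equation}
\begin{split}
\epsilon&=\tfrac12[D_{\rm Li}(\tfrac12)+D_{\rm Li}(-\tfrac12)-D_{\rm K}(\tfrac52)-D_{\rm K}(\tfrac32)]\\
&=2|A_{\rm K}|-\frac{8A_{\rm K}^{2}-A_{\rm Li}^{2}}{x}-\frac{31|A_{\rm K}|^{3}}{2x^{2}}+\dots
\end{split}
\label{gap}
\end{equation}
The nuclear Zeeman energies cancel. Up to admixtures of order $x^{-2}$, Eq.~(\ref{one}) applies with two equal weights and gives
\begin{equation}
a=a_{m}+\frac{d^{2}}{\alpha(\epsilon)-a_{m}}.
\label{two}
\end{equation}
The pole lies where $\alpha=a_{m}$, that is at $\nu=1.1137$ or $\epsilon^{\ast}=550.4$~MHz. There $|\alpha'|=0.0395\,a_{0}/$MHz, and Eq.~(\ref{gap}) gives $x=30.5$~GHz. We arrive at
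\begin{equation}
B_{0}\approx1.1~{\rm T},\qquad R^{\ast}=K|\alpha'|/d^{2}=386\,a_{0}.
\end{equation}
This is only 2\% above $R_{\min}$. By Eq.~(\ref{global}), no resonance in any channel can be more than 17\% stronger. The relative magnetic moment $d\epsilon/dB$ is just 2.0~kHz/G. As a result $a_{bg}\Delta B=4.6\times10^{5}\,a_{0}$\,G, some 4000 times the value for the 114~G resonance.

The entrance channel is not the lowest of its manifold and can decay by spin exchange, but the high field suppresses this process. The singlet overlaps with the exit channels $|{\downarrow},0;{\downarrow},3\rangle$ and $|{\downarrow},1;{\downarrow},2\rangle$ only through hyperfine mixing. Their total weight is $w_{x}\simeq(7A_{\rm K}^{2}+A_{\rm Li}^{2})/2x^{2}\approx3\times10^{-4}$. They lie 30~GHz below the entrance channel, where quantum reflection is negligible and $\alpha=\bar a(1+i)$. Thus $g_{x}=(\sin\theta_{t}/\sin\theta_{s})\,e^{-i(\theta_{s}-\theta_{t})}$ and ${\rm Im}\,g_{x}=-0.215$. Adding $w_{x}g_{x}$ to the denominator of Eq.~(\ref{one}), we find near the pole
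\begin{equation}
a\simeq a_{m}-\frac{K/R^{\ast}}{\epsilon-\epsilon^{\ast}-i\hbar\gamma/2},\quad
\frac{2K}{\hbar\gamma R^{\ast}}=\frac{2d}{w_{x}|{\rm Im}\,g_{x}|}\equiv b .
\end{equation}
The largest attainable scattering length is $b\approx1.7\times10^{5}\,a_{0}$. The bare molecule decays at $\gamma\approx2\pi\times10$~kHz.

The remaining terms of Eq.~(\ref{a}) are negligible. The two closed channels with both electron spins up have weights of order $w_{x}$ and lie outside the windows. Together with ${\rm Re}\,g_{x}$ they shift $\epsilon^{\ast}$ by less than 0.1~MHz. The other two singlets of the manifold, with $m_{\rm Li}=+1$ and $-1$, belong to threshold pairs near $(60,473)$ and $(-61,630)$~MHz. Their diagonal elements of $\mathcal G$ are about $-1.2$ and $0.3$, so neither is resonant. They couple to the $m_{\rm Li}=0$ singlet with elements of order $|A_{\rm Li}A_{\rm K}|/x^{2}$, and hence contribute only at order $x^{-4}$.

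We now estimate the uncertainties that lie outside the model. The two resonant channels carry no electronic Zeeman energy, so the frame transformation describes them as well at 1~T as at low field. The molecule spends a fraction $r_{0}^{4}/(8K\beta^{2}\nu')\approx1\%$ of its time inside a physical exchange radius $r_{0}\approx20\,a_{0}$. Neglecting $\mathcal H^{int}$ there may shift $\epsilon^{\ast}$ by several MHz. The binding energies fitted in Ref.~\cite{wille} give $\epsilon^{\ast}=553$~MHz and $R^{\ast}=410\,a_{0}$. The scattering lengths of Ref.~\cite{makrides} give 552~MHz and $430\,a_{0}$. We thus regard $R^{\ast}$, and likewise the numerical bounds, as reliable to about 10\%.

The position is much less certain. An allowance of $\pm8$~MHz in $\epsilon^{\ast}$ places $B_{0}$ between 0.8 and 1.8~T. The existence of the resonance does not hinge on the sign of $2|A_{\rm K}|-\epsilon^{\ast}$, however. In the mirror channel $|{\uparrow},0;{\downarrow},-2\rangle$ the gap is given by Eq.~(\ref{gap}) with $x\to-x$, and it approaches $2|A_{\rm K}|$ from above. If $\epsilon^{\ast}$ exceeded $2|A_{\rm K}|$, the resonance would appear in that channel with the same $R^{\ast}$.

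The decay rate relies on energy-independent phases over 30~GHz and should be trusted only to a factor of a few. Equation~(\ref{H}) also omits spin-dipole relaxation. As a rough estimate, this interaction accumulates a mixing phase $\mu\alpha_{\rm fs}^{2}r/\beta^{2}$ (in atomic units, with $\alpha_{\rm fs}$ the fine-structure constant) over $r\lesssim30\,a_{0}$. With a spin and angular factor of about 0.3 this is $7\times10^{-4}$, compared with $(\theta_{s}-\theta_{t})\sqrt{w_{x}}/2=2\times10^{-3}$ for spin exchange. We therefore expect exchange to dominate the loss. A coupled-channel calculation would sharpen both $B_{0}$ and $\gamma$.

The new resonance extends the universal regime to higher densities. The condition $k_{F}R^{\ast}\ll1$ becomes $E_{F}\equiv Kk_{F}^{2}\ll110~\mu$K, ten times the limit for the best low-field resonance. At $E_{F}=5~\mu$K, the scale considered in Ref.~\cite{tiecke}, we have $k_{F}R^{\ast}=0.2$. The condition $k_{F}|a|>1$ then holds for $|B-B_{0}|\lesssim250$~G, compared with 60~mG at the 114~G resonance. The ratio of the inelastic to the elastic cross section is $1/k_{F}b\approx1\%$. This loss is about fifty times larger than at the 155~G resonance \cite{naik}, so the high-field resonance is best suited to dense samples and fast dynamics. It also requires small field gradients, because the two species have opposite magnetic moments.

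In summary, we derived a sum rule that gives a sharp limit on the strength of Feshbach resonances between alkali atoms in the frame-transformation model. For $^{6}$Li/$^{40}$K it implies $s_{\rm res}<0.12$ in all channels up to 10~T. We predict a resonance near 1.1~T with $s_{\rm res}\approx0.10$. At the cost of faster two-body decay, it improves on the known resonances of this mixture by a factor of three in strength and by more than three orders of magnitude in $a_{bg}\Delta B$.

\end{document}
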